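\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{condD}{Condition (D)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cl}{\underline{C}}
\newcommand{\good}{^{\rm good}}
\newcommand{\bad}{^{\rm bad}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ni}{Ni}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}

\title{Hurwitz curves with modular reduction of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouw and Wewers described the reduction modulo $p$ of the Hurwitz curve of
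four point $G$-covers when $p$ divides $|G|$ exactly once and the Sylow
normalizer is dihedral. We remove the restriction on the Sylow subgroup. We
assume only that elements of order prime to $p$ act with order at most two on
the $p$-subgroups which they normalize. We show that every cover then acquires
admissible reduction after pullback by an isogeny of the Legendre curve. We
deduce a Reduction Theorem involving modular curves of all $p$-power levels, a
Cusp Principle, and formulas for the number of covers with good reduction. Our
assumption defines the largest class of groups, closed under subquotients, for
which the Cusp Principle holds.
\end{abstract}

\section*{Introduction}

Let $f:Y\to\PP^1$ be a Galois cover with group $G$ over a $p$-adic field,
branched at $0,\lambda,1,\infty$, with ramification indices prime to $p$. When
$p$ divides $|G|$, the reduction of $f$ depends on $\lambda$. As $\lambda$
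varies, the covers of a given type form a Hurwitz curve $H$, and one is led to
ask for the reduction of $H$ modulo $p$.

Bouw and Wewers \cite{BW} answered this question when $p$ is odd, $p$ divides
$|G|$ exactly once, and the normalizer of a Sylow $p$-subgroup is dihedral.
Their Reduction Theorem says that the reduction of $H$ consists of two smooth
curves, a good one and a bad one, which cross above the supersingular values of
$\lambda$ as the components of $X_1(p)$ do. Their Cusp Principle determines the
degrees of these curves from the group theory of $G$.

The hypothesis $p^2\nmid|G|$ comes from the work of Raynaud \cite{Ra2}, and it
is kept in \cite{We}, \cite{Bo} and \cite{BO}. The compactifications in
\cite{AR} and \cite{Hi} concern covers of degree $p$. Obus \cite{Ob1},
\cite{Ob2} extended Raynaud's vanishing cycle formula and auxiliary cover to
cyclic Sylow subgroups of any order, for an individual cover whose branch points
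stay distinct modulo $p$. For Hurwitz curves with $p^2\mid|G|$, the main known
case is that of the modular curves themselves \cite{KM}, \cite{Wei}, \cite{Te}.

Here we impose no bound on the order of the Sylow subgroup, and we do not assume
that it is cyclic. The vanishing cycle formula is replaced by an inequality
which holds for every finite group. In our situation the inequality is forced to
be an equality, and equality produces a normal $p$-subgroup in the group of the
auxiliary cover. This allows an induction on the power of $p$ dividing $|G|$.

\subsection*{Results}

Let $p$ be odd and let $p^n$ be the order of a Sylow $p$-subgroup of $G$.

\begin{condD}
If an element of $G$ of order prime to $p$ normalizes a $p$-subgroup, then its
square centralizes this subgroup.
\end{condD}

This holds if a Sylow subgroup $P$ is abelian and $[N_G(P):C_G(P)]\le2$. So it
holds for the groups of \cite{BW}, and for $PSL_2(q)$ and \emph{every} odd prime
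$p\nmid q$. It passes to subgroups, to quotients (by the Frattini argument), to
direct products, and to extensions by normal subgroups of order prime to $p$.

Let $E$ be the curve $y^2=x(x-1)(x-\lambda)$. Under Condition (D) we prove the
following.
\begin{enumerate}
\item The pullback of $f$ along $E\xrightarrow{[p^n]}E\to\PP^1$ has admissible
reduction (Theorem \ref{isog}). Consequently $H\to\PP^1_\lambda$ has admissible
reduction after pullback to the modular curve $X(2p^n)$ (Theorem \ref{tame}).
\item The reduction of $H$ is a union of curves
$\HH\good=\HH^{(0)},\HH^{(1)},\dots,\HH^{(n)}$, which are smooth and disjoint
away from the supersingular values of $\lambda$. At a supersingular point, the
local ring agrees with that of a modular curve up to a tame cover. If the
normalizer of a subgroup of order $p$ is dihedral, it is exactly the local ring
of some $X_1(p^a)$ or its quotient by $\pm1$, and every $\HH^{(j)}$ is smooth
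(Theorem \ref{redthm}).
\item A cusp of order $m$ specializes to $\HH^{(j)}$ with $j=v_p(m)$
(Proposition \ref{cusp}).
\item Let $b_j$ be the number of Nielsen tuples $(g_1,\dots,g_4)$ with
$v_p(\ord(g_1g_2))=j$. For ordinary $\lambda$, exactly $b_0$ covers have good
reduction. If the Sylow subgroup is cyclic, the number for supersingular
$\lambda$ is
\[
   b_0-\frac{b_1}{p}-\frac{b_2}{p^3}-\dots-\frac{b_n}{p^{2n-1}}
\]
(Theorem \ref{count}).
\end{enumerate}
For $n=1$ and a dihedral normalizer, (2)--(4) give back the description of the
reduction and the count in \cite{BW}. Condition (D) is optimal in the following
sense: if $G$ violates it, then the Cusp Principle fails for a subquotient of
$G$ (Proposition \ref{converse}).

Our model of $H$ is the normalization of the $\lambda$-line. Under the
hypotheses of \cite{BW}, it is proved there that this model is also the coarse
space of a complete Hurwitz stack; we do not claim this in general. Outside the
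dihedral case we do not determine which tame cover occurs in (2). For noncyclic
Sylow subgroups, the expression in (4) is only a lower bound.

\subsection*{Notation}

Throughout, $p$ is an odd prime, and a $p'$-group is a group of order prime to
$p$. A \emph{four point cover} is a connected $G$-Galois cover of $\PP^1$ in
characteristic zero, unramified outside the marked points $0,\lambda,1,\infty$,
whose ramification indices are prime to $p$. An index may be equal to $1$. The
source of a cover is always marked by the inverse image of the marked points.
Reduction is always understood potentially.

\section{Semistable reduction}

In Section \ref{inertia} we recall some standard facts. In Section \ref{vc} we
prove the vanishing cycle inequality. Condition (D) is not used before Section
\ref{aux}.

\subsection{Inertia groups}\label{inertia}

Let $R$ be a complete discrete valuation ring with fraction field $K$ of
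characteristic zero and algebraically closed residue field of characteristic
$p$. We enlarge $K$ without comment. Let $f:Y\to X$ be a $G$-cover of a smooth
stably marked curve, unramified outside the marked points and with ramification
indices prime to $p$. Let $Y_R$ be the stably marked model of $Y$ and put
$X_R=Y_R/G$. Both are semistable; call their special fibers $\bar Y$ and
$\bar X$. A component of $\bar X$ is \emph{original} if it survives in the stably
marked model of $X$.

We use the following facts, see \cite[\S6.3]{Ra1}, \cite[\S2]{Ra2} and
\cite[\S2.1]{BW}. The inertia group $I_v$ of a component $Y_v$ of $\bar Y$ is a
$p$-group. It is the stabilizer of every smooth unmarked point of $Y_v$. The
stabilizer of a marked point is a $p'$-group. The stabilizer of a node $y$
preserves both branches and has the form $G_y=Q_y\rtimes C_y$, with $Q_y$ a
$p$-group and $C_y$ a cyclic $p'$-group. We call $Y_v$ and its image
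\emph{separable} if $I_v=1$, and \emph{inseparable} otherwise.

The cover has \emph{admissible reduction} if all stabilizers on $\bar Y$ are
$p'$-groups. Then $X_R$ is the stably marked model of $X$, and if this model is
smooth, $f$ has \emph{good reduction}. A cover without admissible reduction has
\emph{bad reduction}.

Let $\Pi$ be the profinite group which classifies such covers of $X_{\bar K}$.
We regard $f$ as a surjection $\Pi\to G$. Each component of the special fiber of
a semistable model of $X$ defines a valuation of $\bar K(X)$. By an
\emph{inertia subgroup} of $\Pi$ we mean the inertia group of an extension of
such a valuation. It is a pro-$p$ group, and it fixes the center of the
valuation on the stably marked model of any Galois cover. Hence, if $X'\to X$
corresponds to an open normal subgroup $\Pi'$, then
\begin{equation}\label{crit}
\begin{gathered}
 \text{the pullback of $f$ to $X'$ has admissible reduction}\\
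 \iff\ f(I\cap\Pi')=1\ \text{ for every inertia subgroup $I$.}
\end{gathered}
\end{equation}
Here we use that the reduction is admissible as soon as all $I_v$ are trivial;
the reason is recalled in Section \ref{vc}.

We need the deformation theory of admissible covers (see \cite{Sa}, \cite{Il})
in the following form.

\begin{lem}\label{descent}
Let $S$ be a strictly henselian, normal, Noetherian local domain with residue
characteristic $p$ and fraction field $F$ of characteristic zero. Let $C$ be a
stably marked $S$-curve with smooth generic fiber, whose nodes have local
equations $uu'=t_i$. Let a finite group $D$ act on $C$, and let $f$ be a
$G$-cover of $C_{\bar F}/D$. Suppose that the pullback of $f$ to $C$ has
admissible reduction at a discrete valuation centered at the closed point of
$S$. Let $N$ be the least common multiple of its ramification indices at the
nodes. Then $f$ is defined over $F(t_1^{1/N},t_2^{1/N},\dots)$.
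\end{lem}

\begin{proof}
Let $S'$ be the normalization of $S$ in this field. Over $S'$, give $C$ the root
stack structure of order $N$ at the nodes, and of sufficiently divisible order
prime to $p$ at the marked points. The action of $D$ lifts to this proper stack.
Its finite \'etale covers, those of its geometric special fiber, and those of
its pullback to the strictly henselian valuation ring form equivalent
categories. So the pullback of $f$ is defined over $S'$, together with its
$G$-action and its descent datum for $D$.
\end{proof}

\subsection{A vanishing cycle inequality}\label{vc}

From now on $X=\PP^1$, so $\bar X$ is a tree of projective lines. Let $U$ be a
connected component of the union of the inseparable components of $\bar X$. It
contains no marked point. Let $\partial U$ be the set of nodes at which $U$
meets a separable component. On the separable branch at $b\in\partial U$ the
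cover is wildly ramified; let $\sigma_b>0$ be the largest jump of its
ramification filtration in the upper numbering. Let $V$ be a connected component
of the inverse image of $U$, and $\Delta\subset G$ its stabilizer.

\begin{prop}\label{vcprop}
For every finite group $G$ we have
\[
   \sum_{b\in\partial U}(1-\sigma_b)\;\ge\;2 .
\]
If equality holds, then $\Delta$ has a nontrivial normal $p$-subgroup.
\end{prop}

For cyclic Sylow subgroups, the corresponding equality is the vanishing cycle
formula of \cite{Ra2} and \cite{Ob1}. The vector fields used below are dual to
the differential forms of Green--Matignon \cite{GM} and Henrio \cite{He}. Step 1
of the proof is modelled on the subharmonicity of radii of convergence
\cite{Ke}, and Step 2 is a Riemann--Hurwitz formula as in \cite{CTT}.

Let $y$ be a node of $\bar Y$ with complete local ring $R[[u,u']]/(uu'-t)$. We
identify the corresponding edge of the dual graph with the interval
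$0\le\val(u)\le\val(t)$. Let $1\ne g\in Q_y$. The function $g(u)/u-1$ lies in
the maximal ideal. It has no zero on the open annulus, since $g$ has no fixed
point there. So it is a unit times $cu^h$, with $c\in K^\times$ and $h\in\ZZ$.
Its valuation $\delta_g$ is an affine function on the edge, positive in the
interior.

The value $\delta_g(v)$ at an end point is the least valuation of $g(a)-a$, for
$a$ in the local ring of $Y_R$ at the generic point of $Y_v$. It is positive if
and only if $g\in I_v$. In particular, $Q_y=1$ if both branches at $y$ are
separable.

For a branch $\beta$ of $Y_v$ at $y$, let $h_\beta(g)$ be the slope of
$\delta_g$ as one leaves $v$ along $\beta$. If $I_v=1$, this slope is the lower
ramification number $j_y(g):=\ord(g(\bar u)/\bar u-1)$. Now let $1\neq g\in
I_v$, and choose $c\in R$ of valuation $\delta_g(v)$. Then $(g-1)/c$ reduces to
a nonzero rational vector field on $Y_v$. At a smooth point with coordinate $z$
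it has neither a zero nor a pole, because $g(z)-z$ has no zero on the residue
disk. As a logarithmic vector field, it has order $h_\beta(g)$ at $\beta$.
Therefore
\begin{equation}\label{harm}
   \sum_{\beta\text{ on }Y_v}h_\beta(g)=-\deg(\omega_{\bar Y}|_{Y_v})
   \qquad(1\neq g\in I_v).
\end{equation}

\begin{proof}[Proof of Proposition \ref{vcprop}]
Let $\partial V$ be the set of nodes of $V$ above $\partial U$. For
$y\in\partial V$, let $h_y$ be the largest of the numbers $j_y(g)$, $1\ne g\in
Q_y$, computed on the separable branch. Put $w=\deg(\omega_{\bar Y}|_V)$.

\emph{Step 1.} On each edge which meets $V$, let $\delta$ be the maximum of the
functions $\delta_g$. This is a convex function. Its value at a component
$Y_v\subset V$ is $\max_{1\ne g\in I_v}\delta_g(v)$, independently of the edge.
The elements which attain this maximum form, together with $1$, a nontrivial
subgroup $M_v$ of $I_v$.

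Let $s_\beta$ be the slope of $\delta$ as one leaves $v$ along $\beta$. For
$1\ne g\in M_v$ we have $s_\beta\ge h_\beta(g)$. By convexity,
$s_\beta+s_{\beta'}\le0$ for the two branches at a node. If $\beta'$ is the
separable branch at $y\in\partial V$, then $s_{\beta'}=h_y$. Summing
\eqref{harm} over the components of $V$, we obtain
\begin{equation}\label{step1}
   -w\;\le\sum_{\beta\text{ on }V}s_\beta\;\le\;-\sum_{y\in\partial V}h_y .
\end{equation}
Suppose that both inequalities are equalities. Then $\delta$ is affine on every
edge, and $\delta_g=\delta$ on all edges at $v$ whenever $1\ne g\in M_v$. So
$M_v=M_{v'}$ for adjacent components of $V$. As $V$ is connected, $M_v$ is
independent of $v$, and is therefore normal in $\Delta$.

\emph{Step 2.} The differential of $f$ is a rational section of
$\omega_{Y_R}\otimes f^*\omega_{X_R}^{-1}$, without horizontal zeros or poles
near $V$. Scale it by a constant so that it has a nonzero reduction on a given
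component. On $V$, these reductions have neither zeros nor poles at smooth
points. Their orders on the two branches at a node are opposite. On the
separable branch at $y\in\partial V$, the order is the logarithmic different
$d_y=\sum_{1\ne g\in Q_y}j_y(g)$. The map $V\to U$ has degree $|\Delta|$ above
each component, and $\deg(\omega_{\bar X}|_U)=|\partial U|-2$. Taking degrees on
$V$ gives
\[
   w-|\Delta|\,(|\partial U|-2)=-\sum_{y\in\partial V}d_y .
\]
By Herbrand's formula \cite[IV, \S3]{Se1}, we have $h_y+d_y=|G_y|\,\sigma_b$ for
$y$ above $b$. There are $|\Delta|/|G_y|$ points of $\partial V$ above $b$.
Hence \eqref{step1} gives
\[
   |\Delta|\,(|\partial U|-2)\;\ge\sum_{y\in\partial V}(h_y+d_y)
   =|\Delta|\sum_{b\in\partial U}\sigma_b ,
\]
with equality only if \eqref{step1} consists of equalities.
\end{proof}

\subsection{The auxiliary cover}\label{aux}

For $b\in\partial U$, let $X_b$ be the subtree of $\bar X$ which $b$ cuts off
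from $U$.

\begin{lem}\label{tail}
If $X_b$ contains at most one marked point, then it consists of a single
separable component. If it contains no marked point, then $\sigma_b>1$.
\end{lem}

\begin{proof}
We use induction on the number of components of $X_b$, for all $U$ at once.
Suppose that $X_b$ contains another connected component $U'$ of the inseparable
locus. All nodes in $\partial U'$ but one cut off smaller subtrees of $X_b$. By
induction, at most two terms in the sum of Proposition \ref{vcprop} for $U'$ are
positive. Each of them is less than $1$, a contradiction.

So all components of $X_b$ are separable, and the nodes between them are tame.
If there were several components, one of them would contain a single node, which
is tame, and at most one marked point. The components above it would be rational
with at most two special points, which contradicts stability.

Finally, suppose that $X_b$ contains no marked point. Let $Y_b$ be a component
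above it, with stabilizer $G_b$ and with $e$ points above $b$. Stability and the
Riemann--Hurwitz formula give
\[
   0<2g(Y_b)-2+e=-|G_b|+e\,d_y=|G_b|(\sigma_b-1)-e\,h_y .
\]
Hence $\sigma_b>1$.
\end{proof}

\begin{prop}\label{auxprop}
Assume Condition {\rm(D)}, and let $f:\Pi\to G$ be a four point cover with bad
reduction. Then there are a subgroup $\Delta\subset G$ with a nontrivial normal
$p$-subgroup, and a four point cover $f^{\rm aux}:\Pi\to\Delta$, such that $f$
and $f^{\rm aux}$ have the same kernel on every inertia subgroup.
\end{prop}

\begin{proof}
Choose $U$, $V$ and $\Delta$ as above. Let $y\in\partial V$ lie above $b$, and
let $j$ be the smallest positive lower jump on the separable branch. The group
$C_y$ acts on the corresponding graded piece through the $j$th power of a
faithful character \cite[IV, \S2]{Se1}. By (D), $|C_y|$ divides $2j$. So
$\sigma_b\ge j/|C_y|\ge1/2$.

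At most four of the trees $X_b$ contain a marked point. Each of these
contributes at most $1/2$ to the sum in Proposition \ref{vcprop}. By Lemma
\ref{tail}, any other tree contributes a negative amount. It follows that there
are exactly four trees, each a single separable component with one marked point,
and that equality holds in Proposition \ref{vcprop}. So $\Delta$ has a
nontrivial normal $p$-subgroup.

We now apply Raynaud's construction \cite[\S3.2]{Ra2}, which does not depend on
the order of $G$. For each $b$, choose $y\in\partial V$ above it. By the
Katz--Gabber theorem \cite{Ka}, the local $G_y$-extension on the separable
branch extends to a $G_y$-cover of $X_b$ which is tame at the marked point and
\'etale away from this point and $b$. Induce it to $\Delta$. The result lifts
uniquely to a cover of the formal completion of $X_R$ along $X_b-\{b\}$, tamely
ramified along the marked section. Along the punctured formal branch at $b$,
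this lift and the completion of $Y_R$ along $V$ are \'etale covers with the same
reduction, so they are isomorphic. Contract $U$ and $V$ to points. Formal
patching \cite{HS} glues these pieces to a connected $\Delta$-cover
$f^{\rm aux}$ of $X$, which is a four point cover.

On the completion along $U$, the cover $f$ is induced from $f^{\rm aux}$. So the
two covers have the same kernel on the inertia subgroup of a valuation centered
in $U$. For a valuation centered outside $U$, both kill the inertia subgroup.
\end{proof}

\section{Modular reduction}

We keep the notation of the previous section, with $X=\PP^1$ marked by
$0,\lambda,1,\infty$. These points may coalesce modulo $p$. In Section
\ref{isogsec} we show that an isogeny removes the bad reduction of $f$. In
Section \ref{levelsec} we attach to $f$ an invariant which tells us which
isogenies do so.

\subsection{Pullback by an isogeny}\label{isogsec}

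If $E'\to E$ is an isogeny with kernel $A$, then $E'\to X$ is a four point cover
with group $A\rtimes\{\pm1\}$. These covers define a quotient
$\pi_1(E_{\bar K})\rtimes\{\pm1\}$ of $\Pi$. It is the largest quotient in which
the four local monodromy elements have order at most $2$. Let
$\Pi(m)\subset\Pi$ be the subgroup which corresponds to the isogeny $[m]$.

\begin{thm}\label{isog}
Assume Condition {\rm(D)}, and let $n=v_p(|G|)$. Then the pullback of every four
point $G$-cover along $E\xrightarrow{[p^n]}E\to X$ has admissible reduction.
\end{thm}

\begin{proof}
By \eqref{crit}, we have to show that $f$ kills $I\cap\Pi(p^n)$ for every
inertia subgroup $I$. We use induction on $n$. We may assume that $f$ has bad
reduction, so that $n\ge1$. By Proposition \ref{auxprop}, we may replace $f$ by
$f^{\rm aux}$ and assume that $G$ has a minimal normal subgroup $M$ which is an
elementary abelian $p$-group.

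By (D), the four local monodromy elements act on $M$ with order at most $2$. So
$\Pi$ acts on $M$ through $\pi_1(E_{\bar K})\rtimes\{\pm1\}$. The action is
irreducible, so the normal pro-$p$ subgroup $T_pE$ acts trivially. Hence there
is an integer $N$ prime to $p$ such that $\Pi':=\Pi(Np^{n-1})$ acts trivially on
$M$.

Let $G'$ be the image of $\Pi'$ in $G/M$, and $Y'\to E'$ the corresponding
$G'$-cover, where $E'$ is the curve defined by $\Pi'$. By induction, this cover
has admissible reduction. The inverse image $\tilde G'\subset G$ of $G'$ is a
central extension of $G'$ by $M$. We solve the resulting embedding problem in
characteristic $p$, in the manner of \cite{Se2}. The stack $[Y'_R/G']$ is proper
over $R$, and its stabilizers are $p'$-groups. By proper base change and
Artin--Schreier theory,
\[
   H^2([Y'_R/G'],M)=H^2(\bar Y'/G',M)=0 .
\]
So the $G'$-torsor $Y'_R\to[Y'_R/G']$ lifts to a $\tilde G'$-torsor. Its generic
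fiber gives a homomorphism $\psi:\Pi'\to\tilde G'$ which agrees with $f$ modulo
$M$. The stabilizers on this torsor are $p'$-groups, so $\psi$ kills
$I\cap\Pi'$ for all $I$.

As $M$ is central in $\tilde G'$, the map $f\psi^{-1}:\Pi'\to M$ is a
homomorphism. It is unramified at the marked points, because the local monodromy
groups have order prime to $p$. Therefore it factors through
$\pi_1(E'_{\bar K})/p$ and kills $\Pi(Np^n)$. Finally, $I$ is a pro-$p$ group,
so $I\cap\Pi(p^n)=I\cap\Pi(Np^n)$. On this group $f=\psi=1$.
\end{proof}

\subsection{The level}\label{levelsec}

Let $E'\to E$ be an isogeny of $p$-power degree, with kernel $A$, such that the
pullback of $f$ has admissible reduction. Let $Y'$ be a connected component of
the pullback, and
\[
   \G=\Gal(Y'/X)\subset G\times(A\rtimes\{\pm1\}).
\]
The \emph{core} of the stably marked curve $\bar E'$ is its smallest subcurve of
arithmetic genus one. It is a smooth curve or a polygon, and its components lie
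above the original components of $X$. The rest of $\bar E'$ consists of trees,
which separate marked points lying in the same residue disk.

Let $A^0\subset A$ be the group of points which lie in the formal group of $E'$.
It is the inertia group of every component of the core. An element of $A-A^0$
has no fixed point on $\bar E'$. An element $a\in A^0$ moves all points of a
residue disk by the same distance. So if $a$ fixes a point of $\bar E'$, it acts
trivially on a chain of components which joins this point to the core.

Suppose that an element $\tau\in\G$ of $p$-power order fixes a point
$y\in\bar Y'$, and that its image $a\in A$ acts trivially on a branch of
$\bar E'$ below $y$. Then $\tau$ acts trivially on the corresponding branch at
$y$, since this branch is a tame cover of the one below. Moving from component
to component, we obtain two consequences. First, $\tau$ lies in the inertia
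group of a component above the core. Second, adjacent components above the core
have the same inertia group.

The inertia group of a component above the core maps onto $A^0$. It does so
injectively, because $Y'\to E'$ has admissible reduction. Projecting to $G$, we
obtain a homomorphism
\[
   \iota:A^0\to G .
\]
It is well defined up to conjugation, since $\Gal(Y'/E')$ is transitive on the
components above a given component of the core. We call $\iota$ the \emph{level}
of $f$. Its image is the inertia group of $f$ above an original component.

\begin{lem}\label{smaller}
Let $A_1\subset A$ be a subgroup with $\iota(A_1\cap A^0)=1$. Then the pullback
of $f$ to $E'/A_1$ has admissible reduction. In particular, $f$ has admissible
reduction if and only if $\iota$ is trivial.
\end{lem}

\begin{proof}
An element of an inertia subgroup maps to an element $\tau\in\G$ of $p$-power
order with a fixed point on $\bar Y'$. By the above, its image $a$ in $A$ lies
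in $A^0$, and its image in $G$ is conjugate to $\iota(a)$. Now apply
\eqref{crit}.
\end{proof}

Suppose that the normalizer of some subgroup $P_1$ of order $p$ is dihedral. Let
$P\supset P_1$ be a Sylow subgroup. Then $P_1Z(P)$ is cyclic, so
$P_1\subset Z(P)$, and so $P$ is cyclic. Hence the normalizer of every
nontrivial $p$-subgroup lies in a conjugate of $N_G(P_1)$, and (D) holds. We
call this the \emph{dihedral case}.

\begin{lem}\label{dihlem}
In the dihedral case, suppose that the core is smooth and that $\iota$ is
injective. Then $\bar Y'\to\bar E'$ is unramified at the nodes.
\end{lem}

\begin{proof}
Let $y$ be a node of $\bar Y'$, with stabilizer $Q\rtimes\langle\gamma\rangle$
in $\G$. The node below $y$ cuts off at least two marked points from the core.
It is fixed by the translation which takes one of them to the other, and by the
reflection in either of them. So $Q\ne1$, and $\gamma$ maps to a reflection in
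$A\rtimes\{\pm1\}$.

The group $Q$ injects into $A^0$, so $\gamma$ inverts it. Since $\iota$ is
injective, $Q$ also injects into $G$. Thus the image of $\gamma$ in $G$ is a
reflection in a dihedral group, and $\gamma^2=1$. It follows that the stabilizer
of $y$ injects into $A\rtimes\{\pm1\}$.
\end{proof}

\section{A Reduction Theorem}

In this section we pass from single covers to the Hurwitz curve. The results are
stated in Section \ref{statement} and proved in Section \ref{proofs}. The link
is provided by Section \ref{family}, where we show that the level is compatible
with specialization.

\subsection{Statement of the main results}\label{statement}

Let $k=\bar{\mathbb F}_p$, $W=W(k)$ and $K_0=\Frac W$. Let $\Cl=(C_1,\dots,C_4)$
be a tuple of conjugacy classes of $G$ of order prime to $p$. After a choice of
roots of unity, the four point covers of type $\Cl$ are parameterized by the
inner Hurwitz curve $H$ over $K_0$. It is finite and \'etale over
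$\PP^1_\lambda-\{0,1,\infty\}$, with fiber
\[
  \Ni(\Cl)=\{(g_1,\dots,g_4)\mid g_i\in C_i,\ g_1g_2g_3g_4=1,\
  \langle g_i\rangle=G\}/G .
\]
Let $\B=\PP^1_W$ be the $\lambda$-line and $\HH$ its normalization in $H$. This
is a normal surface, finite and flat over $\B$.

Let $\HH^{(j)}$ be the reduced union of those components of $\HH\otimes k$ at
whose generic point the cover has inertia of order $p^j$ above the original
component. Put $\HH\good=\HH^{(0)}$ and $\HH\bad=\bigcup_{j\ge1}\HH^{(j)}$. A
value $\lambda_0\in\B(k)$ is \emph{ordinary} if it is not supersingular; this
includes $0,1,\infty$. Let $S$ be the complete local ring of $\B$ at
$\lambda_0$, and $R_s$ that of $\HH$ at a point $s$ above $\lambda_0$.

Let $\lambda_0$ be supersingular and put $T=E[p^n]$. By \cite[Ch.~5]{KM}, the
absolute Galois group of $\Frac S$ maps onto $\GL(T)$. For a surjection
$\iota:T\to A$, let $R_A$ be the normalization of $S$ in the fixed field of the
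stabilizer of $\iota$. This is the supersingular local ring of the modular curve
which classifies isogenies $E'\to E$ together with an identification of the
kernel with $A$. The group $\operatorname{Aut}(A)$ acts on it. For $A=\ZZ/p^a$
with $a\ge1$, it is the regular ring of the moduli problem $\Gamma_1(p^a)$ on
$E'$:
\[
   R_a=W[[u,x]]\big/\bigl([p^a](x)/[p^{a-1}](x)\bigr).
\]
Here $u$ is the deformation parameter of $E'$, and $x$ is the coordinate of the
generator of the kernel in the formal group, chosen so that $[-1](x)=-x$. Put
$y_l=[p^l](x)$.

\begin{thm}\label{redthm}
Assume Condition {\rm(D)}, and let $s$ be a point of $\HH$ above
$\lambda_0\in\B(k)$.
\begin{enumerate}
\item[(i)] If $\lambda_0$ is ordinary, then $(\HH\otimes k)_{\rm red}$ is smooth
at $s$. In particular, $s$ lies on exactly one of the curves $\HH^{(j)}$.
\item[(ii)] If $\lambda_0$ is supersingular, there is a subgroup
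$A\cong\ZZ/p^a\times\ZZ/p^b$ of $G$, with $a\ge b\ge0$, such that $s$ lies on
$\HH^{(j)}$ if and only if $b\le j\le a$. The ring $R_s$ contains $R_A^\Gamma$,
where $\Gamma=N_G(A)/C_G(A)$. The normalized compositum $R_sR_A$ is tamely
ramified over $R_A$ in codimension one. If $A=1$, then $R_s=S$.
\item[(iii)] If $A$ is cyclic and nontrivial, then $R_s$ is contained in the
normalization of $R_a[y_0^{1/N},\dots,y_{a-1}^{1/N}]$, for some $N$ prime to
$p$.
\item[(iv)] In the dihedral case, $R_s$ is equal to $R_a$ or to $R_a^{\{\pm1\}}$
at every supersingular point of $\HH\bad$. All the curves $\HH^{(j)}$ are
smooth. At such a point, $\HH^{(a)}$ meets each of $\HH^{(0)},\dots,\HH^{(a-1)}$
transversally. For $j\ge1$, every component of $\HH^{(j)}$ has multiplicity
$\varphi(p^j)$ or $\varphi(p^j)/2$.
\end{enumerate}
\end{thm}

By (ii), the group $A$ is cyclic at every point of $\HH\good$, whatever the
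Sylow subgroup of $G$.

\begin{thm}\label{tame}
Assume Condition {\rm(D)}. Let $K$ be a finite extension of $K_0(\zeta_{p^n})$
over which $X(2p^n)$, marked by its cusps, has stable reduction. Then the
pullback of $H\to\PP^1_\lambda$ to $X(2p^n)$ has admissible reduction over a
tame extension of $K$. In particular, $H$ acquires semistable reduction over a
tame extension of $K$.
\end{thm}

\subsection{The level along the Hurwitz curve}\label{family}

Let $F=K_0(\lambda)$, and let $\Cov$ be the set of isomorphism classes of four
point covers of type $\Cl$ over $\bar F$. For $f\in\Cov$, form the curve $Y'$ of
Section \ref{levelsec} with the isogeny $[p^n]$, whose kernel is $T$. Choose a
finite Galois extension $L/F$ over which all these curves, their group actions
and their marked points are defined. Let $\B_L$ be the normalization of $\B$ in
$L$. Each $f$ defines a morphism $\B_L\to\HH$, which we write as $z\mapsto
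f(z)$.

The moduli stacks of stably marked curves are proper. So after enlarging $L$
there is a proper birational morphism $\N\to\B_L$, with $\N$ normal, over which
all the curves $Y'$ have stably marked models. The group actions extend to these
models.

\begin{lem}\label{const}
For every point $z$ of $\B_L\otimes k$ there are a subgroup $T_z\subset T$ and,
for $f\in\Cov$, a conjugacy class of homomorphisms $\iota_z(f):T_z\to G$, with
the following properties.
\begin{enumerate}
\item[(a)] Consider a map from a trait to $\B_L$ which sends the closed point to
$z$, and the generic point to a point of characteristic zero with
$\lambda\ne0,1,\infty$. Then the cover obtained from $f$ has level
$\iota_z(f)$.
\item[(b)] If $z$ is supersingular, then $T_z=T$. Otherwise $T_z$ is cyclic of
order $p^n$.
\item[(c)] If $z$ is a specialization of $z'$, then $T_{z'}\subset T_z$, and
$\iota_{z'}(f)$ is the restriction of $\iota_z(f)$.
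\item[(d)] The construction is equivariant under $\Gal(L/F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first consider points $z$ of $\N\otimes k$. Each is the center of a discrete
valuation of $L$. By Theorem \ref{isog}, the stabilizers of $\Gal(Y'/E)$ on the
geometric fiber $Y'_z$ are $p'$-groups. So the quotient of $Y'$ by this group
commutes with base change on $\N$, and is the stably marked model of $E$.
Section \ref{levelsec} now defines $T_z:=T^0$ and $\iota_z(f)$ in terms of the
fiber at $z$. Property (b) expresses the height of the formal group.

Let $z'$ specialize to $z$. The closure of the core at $z'$ contains the core at
$z$. So a suitable component of $Y'_{z'}$ above the core has in its closure a
component of $Y'_z$ above the core. An element of $\G$ which acts trivially on
the first acts trivially on the second. This proves (c) on $\N$.

The fibers of $\N\to\B_L$ are connected, and $|T_z|$ is constant on each of them
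by (b). By (c), $T_z$ and $\iota_z(f)$ depend only on the image of $z$ in
$\B_L$. A trait as in (a) lifts to $\N$ by properness, which proves (a).
Property (d) follows from (a).
\end{proof}

\subsection{Proof of the Reduction Theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{tame}]
Consider a discretely valued extension of $F(T)$ with residue characteristic
$p$. After an extension of degree at most $2$, the curve $E$ marked by $E[2p^n]$
has a stably marked model. By Theorem \ref{isog} and Lemma \ref{descent},
\begin{equation}\label{tameeq}
 \text{every $f\in\Cov$ is defined over a tame extension of the henselization.}
\end{equation}
The field $F(T)$ has degree at most $2$ over the function field of $X(2p^n)$.
Choose a regular semistable model of $X(2p^n)$ over $K$ on which the cusps are
disjoint sections. By \eqref{tameeq}, the Galois closure of the pullback of $H$
is tamely ramified along a divisor with normal crossings. By Abhyankar's Lemma
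\cite[XIII, \S5]{SGA1}, it has admissible reduction over a tame extension of
$K$. A curve dominated by a curve with semistable reduction has semistable
reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{redthm}]
(i) If $\lambda_0\ne0,1,\infty$, let $q$ be the Serre--Tate parameter and put
$q_0=1$. Otherwise we permute the marked points to get $\lambda_0=0$; then let
$q$ be a square root of the Tate parameter and put $q_0=0$. In both cases
$S=W[[q-q_0]]$, and adjoining $T$ amounts to adjoining $\zeta_{p^n}$ and
$q^{1/p^n}$. This gives the regular ring $W[\zeta_{p^n}][[q^{1/p^n}-q_0]]$.

Apply \eqref{tameeq} and Abhyankar's Lemma to this ring. We find a multiple $N$
of $p-1$, prime to $p$, with the following property. Put $q'=q$ in the first
case and $q'=q^{1/N}$ in the second, and let $S'=W[p^{1/N}][[q'-q_0]]$. Then
$R_s$ lies in the field
\[
   (\Frac S')(\zeta_{p^\infty},q'^{\,1/p^\infty}),
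\]
whose Galois group over $\Frac S'$ is $\ZZ_p\rtimes(1+p\ZZ_p)$.

The normalized compositum $R_sS'$ corresponds to an open subgroup. This subgroup
is topologically generated by $p^c\ZZ_p$ and one element $\sigma$ whose image
generates $1+p^i\ZZ_p$, for some $c\ge0$ and $i\ge1$. Its index is $p^{c+i-1}$.
Now $\sigma$ multiplies $\zeta_{p^{i+c}}$ by a primitive $p^c$th root of unity.
So the subgroup fixes $t=\zeta_{p^{i+c}}^{\,e}\,q'^{\,1/p^c}$ for a suitable
$e$, and $t^{p^c}=\zeta_{p^i}^{\,e}\,q'$. Comparing degrees, we get
\[
   R_sS'=O[[t-q_0]],
\]
where $O$ is the ring of integers of $K_0(p^{1/N},\zeta_{p^i})$.

The extension $S'/S$ is Galois of degree prime to $p$, so $R_s$ is the ring of
invariants of a $p'$-group acting on $R_sS'$. Taking such invariants is exact.
Hence the reduced special fiber of $R_s$ is the ring of invariants of a finite
group acting on $k[[t-q_0]]$, which is a discrete valuation ring.

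(ii) Write $s=f(z)$, choose a representative $\iota:T\to G$ of $\iota_z(f)$, and
let $A$ be its image. Let $D_z\subset\Gal(L/F)$ be the decomposition group of
$z$. Inside the complete local ring of $\B_L$ at $z$, the rings $R_s$ and $R_A$
are the fixed rings of the stabilizers of $f$ and of $\iota$ in $D_z$.

The components of $\HH\otimes k$ through $s$ are the images of the components of
$\B_L\otimes k$ through $z$. Let $z'$ run over the generic points of the latter.
As $D_z$ maps onto $\GL(T)$, the groups $T_{z'}$ run over all cyclic subgroups
of $T$ of order $p^n$. The orders of their images in $A$ are exactly
$p^b,\dots,p^a$. By Lemma \ref{const}\,(c), this proves the first assertion.

If $\sigma\in D_z$ fixes $f$, then $\iota\circ\sigma$ is conjugate to $\iota$ by
Lemma \ref{const}\,(d). So $R_A^\Gamma\subset R_s$.

The curve $E'=E/\ker\iota$ and its marked points $E'[2]+A$ are defined over
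$R_A$. By Lemmas \ref{smaller} and \ref{const}, the pullback of $f$ to $E'$ has
admissible reduction at every discrete valuation centered at $z$ or at one of
the points $z'$. Lemma \ref{descent}, applied to the strict henselizations of
$R_A$ at the height one primes above $p$, shows that $R_sR_A$ is tamely ramified
there. It is \'etale after inverting $p$. If $A=1$, there are no nodes, and
Lemma \ref{descent} applied to $S$ gives $R_s=S$.

(iii) The difference of two marked points of $E'$ in the same residue disk has
as coordinate a unit multiple of one of $y_0,\dots,y_{a-1}$. Moreover, $y_l$
divides $y_{l+1}$. Successive blowups therefore give a stably marked model of
$E'$ over $R_a$, with node parameters $y_0,\ y_1/y_0,\dots,y_{a-1}/y_{a-2}$.
Apply Lemma \ref{descent} to this model.

(iv) Now $A$ is cyclic and $\Gamma=\{\pm1\}$. The level of $f$ with respect to
$E'$ is injective. By Lemma \ref{dihlem}, we may take $N=1$ in (iii). So
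$R_a^{\{\pm1\}}\subset R_s\subset R_a$, which is the first assertion.

We recall the special fiber of $R_a$, compare \cite[\S13.5]{KM}. Modulo $p$,
write $[p](x)=x^p\eta(x)$. The series $\eta$ is even, and $\eta(0)$ is the Hasse
invariant, a unit multiple of $u$. In $k[[u,x]]$ we have
\[
   y_a/y_{a-1}=x^{\varphi(p^a)}\prod_{j=0}^{a-1}
   \eta(y_{a-1-j})^{\varphi(p^j)} .
\]
The branch $x=0$ has inertia of order $p^a$. On the branch $\eta(y_{a-1-j})=0$,
the generator of $A$ reduces to a point of order $p^{a-j}$, so the inertia has
order $p^j$. Each $\eta(y_l)$ is congruent to $\eta(0)$ modulo $x^2$. So these
branches are smooth and transversal to $x=0$.

The same holds for $R_a^{\{\pm1\}}$, with $x^2$ in place of $x$; only the
multiplicity of the branch $x=0$ changes, and it is halved. Together with (i),
this shows that every $\HH^{(j)}$ is smooth. Every component of $\HH\otimes k$
contains a point above a supersingular value, so we also obtain all
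multiplicities.
\end{proof}

\section{Applications to good reduction}

We first compute the degrees of the curves $\HH^{(j)}$ from the cusps, and use
them to count the covers with good reduction. Then we show that Condition (D) is
necessary, and give an example.

\subsection{The number of covers with good reduction}

A \emph{cusp} is a point of $\HH(\bar K_0)$ above $0$, $1$ or $\infty$. It
corresponds to an admissible cover of two lines meeting in a node. Its
\emph{order} is the ramification index at this node. Above $\lambda=0$, the
cusps are the orbits of the local monodromy on $\Ni(\Cl)$, and the order of the
cusp of $(g_1,\dots,g_4)$ is $\ord(g_1g_2)$; see \cite[\S4.2]{BW}.

\begin{prop}[Cusp Principle]\label{cusp}
Assume Condition {\rm(D)}. A cusp of order $m$ specializes to $\HH^{(j)}$ with
$j=v_p(m)$. In particular, it specializes to $\HH\bad$ if and only if $p\mid m$.
\end{prop}

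\begin{proof}
Write the cusp as $f(c)$ for a point $c$ of $\N$, and let $z\in\N(k)$ be the
specialization of $c$. A node $y$ of $Y'_c$ has a cyclic stabilizer $\G_y$,
whose image in $G$ has order $m$. Distinct nodes have distinct specializations,
so $\G_y$ is also the stabilizer of the node $\bar y\in Y'_z$ to which $y$
specializes.

The fiber of $E$ at $c$ is a polygon, and nonseparating nodes specialize to
nonseparating nodes. So $\bar y$ lies above a node of the core. Hence $\G_y$
contains the inertia group of a component above the core, which has order $p^n$.
On the other hand, the $p$-part of $\G_y$ is cyclic and injects into $T$, so its
order is at most $p^n$. The two groups are therefore equal, and the image of
$\iota_z(f)$ has order $p^{v_p(m)}$. Conclude by Lemma \ref{const} and Theorem
\ref{redthm}\,(i).
\end{proof}

Put $b_j=|\{(g_1,\dots,g_4)\in\Ni(\Cl)\mid v_p(\ord(g_1g_2))=j\}|$.

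\begin{thm}\label{count}
Assume Condition {\rm(D)}. Let $\lambda\in\bar K_0-\{0,1\}$ have reduction
$\lambda_0$, and consider the covers of type $\Cl$ with marked points
$0,\lambda,1,\infty$.
\begin{enumerate}
\item[(i)] If $\lambda_0$ is ordinary, exactly $b_j$ of them have inertia of
order $p^j$ above the original components. In particular, exactly $b_0$ have
admissible reduction, which is good reduction if $\lambda_0\ne0,1,\infty$.
\item[(ii)] If $\lambda_0$ is supersingular, the number $c_0$ of those with good
reduction satisfies
\[
   b_0-\sum_{j\ge1}\frac{b_j}{p^{2j-1}}\;\le\;c_0\;\le\;b_0 .
\]
The first inequality is an equality if and only if the group $A$ is cyclic at
all points above $\lambda_0$. This is always so when the Sylow $p$-subgroup of
$G$ is cyclic.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a point of $\B_L$ above $\lambda$, with specialization $z$. This
identifies our set of covers with $\Cov$, and the level of $f$ with
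$\iota_z(f)$. Let $z'$ be a generic point of $\B_L\otimes k$ which specializes
to $z$. All generic points are conjugate under $\Gal(L/F)$, and each specializes
to a point above $\lambda=0$. By Proposition \ref{cusp}, there are exactly $b_j$
covers $f$ for which the image of $\iota_{z'}(f)$ has order $p^j$. If
$\lambda_0$ is ordinary, then $\iota_z(f)=\iota_{z'}(f)$, and (i) follows from
Lemma \ref{smaller}.

Let $\lambda_0$ be supersingular. Then $c_0$ is the number of $f$ with
$\iota_z(f)=1$, so $c_0\le b_0$. Give $f$ the weight $1$ if $\iota_{z'}(f)=1$,
and the weight $-p^{1-2j}$ if the image of $\iota_{z'}(f)$ has order $p^j>1$.
The left hand side in (ii) is the sum of all weights. We compute the average
weight on an orbit of $D_z$, with group $A$. Since $D_z$ maps onto $\GL(T)$, we
may fix $\iota$ and average over the primitive vectors of $T$ instead.

If $A=1$, the average is $1$. If $A$ is not cyclic, no primitive vector lies in
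$\ker\iota$, so the average is negative. Let $A$ be cyclic of order $p^a>1$. The
proportion of primitive vectors whose image has order $p^j$ is
\begin{equation}\label{prop}
   \frac{\varphi(p^j)}{(p+1)p^{a-1}}\quad(0\le j<a),\qquad\qquad
   \frac{p}{p+1}\quad(j=a).
\end{equation}
Since $1-\sum_{j=1}^{a-1}\varphi(p^j)p^{1-2j}=p^{1-a}$, the average weight is
\[
   \frac{p^{1-a}}{(p+1)p^{a-1}}-\frac{p\cdot p^{1-2a}}{p+1}=0 .
\]
Summing over the orbits gives (ii).
\end{proof}

\subsection{Necessity of the condition}

\begin{prop}\label{converse}
A finite group $G$ satisfies Condition {\rm(D)} if and only if the following
holds for every subquotient of $G$ and every class vector of order prime to $p$:
a cusp specializes to $\HH\bad$ exactly when $p$ divides its order.
\end{prop}

\begin{proof}
One direction is Proposition \ref{cusp}. Suppose that an element $\gamma$ of
order prime to $p$ normalizes a $p$-subgroup $Q$, and that $\gamma^2$ does not
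centralize $Q$. Then $\gamma^2$ acts nontrivially on the Frattini quotient of
$Q$, and hence on an irreducible quotient $M$ of it. So $G$ has a subquotient
$M\rtimes\langle\gamma\rangle$ in which $M$ is a finite field and $\gamma$ acts
faithfully as a scalar different from $\pm1$.

Let $C$ be the class of $\gamma$ in this group, and $\Cl=(C,C,C^{-1},C^{-1})$.
For every Nielsen tuple, $g_1g_2$ is conjugate to $\gamma^2$. So all cusps above
$0$ have order prime to $p$. If none of them specialized to $\HH\bad$, then
$\HH\bad$ would be empty, because $\HH$ is finite and flat over $\B$. Now choose
$\gamma'\in C$ different from $\gamma$. The Nielsen tuple
$(\gamma,\gamma',\gamma^{-1},\gamma\gamma'^{-1}\gamma^{-1})$ has $g_2g_3$ of
order $p$. It defines a cusp of order $p$ above $\lambda=1$, which would have to
specialize to $\HH\bad$.
\end{proof}

\subsection{An example}

Let $G=PSL_2(19)$, $\Cl=(19A,19A,19B,19B)$ and $p=3$. The Sylow subgroup has
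order $9$, so this prime is not treated in \cite{BW}. We are in the dihedral
case. The table in \cite[\S4.3]{BW} lists the cusps in characteristic zero. The
curve $H$ has degree $145$, and $(b_0,b_1,b_2)=(109,9,27)$.

By Theorem \ref{count}, exactly $109$ covers have good reduction if
$\lambda\not\equiv0,\pm1,\infty$. For the supersingular value $\lambda\equiv-1$,
the number is $109-9/3-27/27=105$. By \eqref{prop}, $36$ of the remaining $40$
covers have $A=\ZZ/9$, and $4$ have $A=\ZZ/3$. The rings $R_2$ and $R_1$ have
degrees $72$ and $8$ over $S$. So Theorem \ref{redthm}\,(iv) shows that
$\HH\good$ meets $\HH\bad$ in exactly two points, with local rings
$R_2^{\{\pm1\}}$ and $R_1^{\{\pm1\}}$. Three components pass through the first
point and two through the second.

\end{document}
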